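# Diameter changes in scale-free networks: The exact tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have indicated that the change in the diameter (mean distance) of a scale-free network upon deletion of one vertex follows a power law with exponent $\zeta\simeq2.2$. We solve this problem for the static model with degree exponent $2<\gamma<3$. We prove that the change, multiplied by the network size $N$, has a limiting distribution along suitable sequences of sizes, with a cumulative tail of order $1/(x\ln^2x)$. Thus $\zeta=2$ exactly, for every such $\gamma$ and every mean degree. The amplitude is obtained explicitly and oscillates in $\ln\ln x$ and $\ln\ln N$. Even among hubs of equal expected degree the change remains random and follows a Fréchet law.

---

The response of a complex system to a small disturbance can depend so strongly on details that only its distribution can be predicted [1]. Networks offer a clean example, since the loss of one vertex may be harmless or may lengthen a great many shortest paths. Kim, Goh, Kahng and Kim [2] measured the relative change $\Delta$ of the diameter, meaning the mean distance, under single-vertex removal. For most scale-free (SF) networks with degree exponent $2<\gamma\le3$ they found $P_c(\Delta)\sim\Delta^{-\zeta}$ with $\zeta\simeq2.2(1)$. They left open both the origin of the power law and the mechanism that fixes its exponent.

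Much is now known about distances in SF networks. For $2<\gamma<3$ they are of order $\ln\ln N$ [3,4], and van der Hofstad, Hooghiemstra and Znamenski [5] found their $O(1)$ fluctuations in the configuration model. The effect of deleting all hubs above a given degree has also been determined [6]. For the related betweenness centrality, a universal exponent $2.2$ was proposed [7] and disputed [8], and the value $2$ was derived for trees [9]. These results do not determine the effect of one typical vertex on the diameter, which is of order $1/N$ and depends on the lengths of detours. To our knowledge, no derivation of $\zeta$ has been given.

In this Letter we derive the limiting distribution of diameter changes in the static model, the principal example of Ref. [2], and compute its tail. The exponent is indeed independent of $\gamma$ for $2<\gamma<3$, but it equals $2$ and carries a squared logarithmic correction.

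We use the static model [7] in its standard form with independent edges [4,10]. Fix $m>0$ and $2<\gamma<3$, and put
$$\beta=\gamma-2,\qquad \kappa=1/\beta,\qquad \alpha=1/(\gamma-1),\qquad T=\log_\kappa\ln N .$$
Note that $1-\alpha=\alpha\beta$. Vertex $i\le N$ has weight $w_i=(N/i)^\alpha$. The graph $G$ contains the edge $ij$ with probability $1-\exp(-\lambda_Nw_iw_j/N)$, where $\lambda_N=2mN^2/(\sum_jw_j)^2$. Let $d_0$ and $d_i$ be the mean distances between distinct vertices in the largest clusters $\mathcal C$ of $G$ and $\mathcal C_i$ of $G-i$. Define
$$X_i=N(d_i-d_0)=Nd_0\,\Delta_i .$$
The factor $Nd_0$ is common to all vertices, so $X_i$ is the variable of Ref. [2] in different units.

**Theorem.** *Let $N\to\infty$ along any sequence on which $T$ converges modulo $1$. In limiting quantities, $T$ denotes this limit.*

*(i) The empirical distribution of $(w_i,X_i)$ converges weakly, in probability, to the law of the pair $(W,X)$ defined in Eq. (9).*

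*(ii) As $x\to\infty$, $\mathbb P(X>x)$ lies between two positive multiples of $1/(x\ln^2x)$. If $\tau=\log_\kappa(\alpha\ln x)$ stays a fixed distance away from $T+\log_\kappa\alpha+\mathbb Z$, then*
$$\mathbb P(X>x)\sim\frac{A\,p(\tau)\,q(\tau)}{x\ln^2x},\qquad A=\frac{2(\gamma-1)}{(\gamma-2)\ln^2(\gamma-2)} . \tag{1}$$
*Here $p$ and $q$ are the positive functions of period $1$ and mean $1$ given in Eqs. (6) and (8). The negative tail satisfies $\mathbb P(X<-x)=O(x^{-1-\epsilon})$ for some $\epsilon>0$.*

*(iii) Condition on $W=w\to\infty$, with $t=\log_\kappa\ln w$ a fixed distance away from the same set. Then, in distribution,*
$$\frac{X\ln^2w}{w^{\gamma-1}p(t)q(t)}\longrightarrow\frac{A\alpha^2}{\Gamma(1-\beta)}\,\mathcal E^{-\beta}, \tag{2}$$
*where $\mathcal E$ is exponential with mean $1$.*

We first construct $X$ on a random tree, then reduce the network to this tree, and finally compute the tail. From Eq. (1) on, $\sim$ means that the ratio tends to $1$. Constants $C$ are independent of $N$ and may change from line to line.

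The tree has a root $o$ of weight $W$, with $\mathbb P(W>w)=w^{-1-\beta}$ for $w\ge1$. A vertex of weight $w$ has a Poisson number of children with mean $cw$, where $c=2m\alpha\beta$. All non-root weights are independent copies of the size-biased weight $W^*$, with $\mathbb P(W^*>w)=w^{-\beta}$. We call the subtree of a child of $o$ a *branch*, and write $\theta>0$ for the probability that the tree is infinite.

We use two published facts. First, for each fixed radius, the empirical distribution of weighted neighborhoods in $G$ converges in probability to that of this tree [11]. Second, if a Galton–Watson process has an offspring tail between two multiples of $k^{-\beta}$, then $\beta^n\ln(1+Z_n)$ converges almost surely, where $Z_n$ is the size of generation $n$. The limit is finite, and it is positive on survival [12].

Let $M_n$ and $S_n$ be the largest and the total weight in generation $n$. Given $Z_n$, the events $M_n<Z_n^{\kappa(1-\epsilon)}$ and $S_n>Z_n^{\kappa(1+\epsilon)}$ have probabilities at most $\exp(-Z_n^\epsilon)$ and $CZ_n^{-\epsilon}$. By the Borel–Cantelli lemma, $\ln M_n\sim\ln S_n\sim\kappa\ln Z_n$ on survival. Hence the limit
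$$U=\lim_{n\to\infty}U_n,\qquad U_n=\log_\kappa\ln M_n-n, \tag{3}$$
exists. It measures the head start of a vertex on its way to the hubs. For a finite tree we set $U=-\infty$. We write $U_o$ for the value of the whole tree and $U_a$ for that of the subtree rooted at $a$.

To find the law of $U$, let $H(t)=\mathbb P(U_a>t)=e^{-z(t)}$ and $g(s)=1-\mathbb E e^{-cW^*s}$. Direct integration gives, for $0<s\le1$,
$$g(s)=\Gamma(1-\beta)(cs)^\beta+O(s),\qquad \frac{sg'(s)}{g(s)}=\beta+O(s^{1-\beta}),\qquad |g''(s)|\le \frac{Cg'(s)}{s}. \tag{4}$$
In a branch, $\mathbb P(M_n>y)=g^{\circ n}(y^{-\beta})$. With $\psi(z)=-\ln g(e^{-z})$, this says
$$z_n(t):=-\ln\mathbb P(U_n>t)=\psi^{\circ n}(\beta\kappa^{t+n}).$$
Since $|\psi(z)-\beta z|\le C$, we have $|z_n(t)-\beta\kappa^t|\le C$ uniformly in $n$ and $t$. The chain rule gives
$$z_n'(t)=\beta\kappa^t\ln\kappa\prod_{j=1}^n\kappa\psi'\big(z_{n-j}(t+j)\big).$$
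By Eq. (4), the $j$th factor is positive and equals $1+O(e^{-(1-\beta)\beta\kappa^{t+j}})$. The $z_n$ are therefore locally equicontinuous and converge to $z$ everywhere, and the products converge locally uniformly. Thus $h=-H'=z'H$ is continuous and positive, and
$$z(t)=\beta\kappa^t+O(1),\qquad z'(t)\sim\beta\kappa^t\ln\kappa\qquad(t\to\infty). \tag{5}$$

The value $U$ of a tree is the largest value among the subtrees of its root's children, minus $1$. Consequently $H(t-1)=g(H(t))$ and $h(t-1)=g'(H(t))h(t)$. As $t\to-\infty$, $H$ tends to the positive fixed point of the strictly concave function $g$, where $g'<1$, so $h$ decays exponentially. Likewise $\mathbb P(U_o\le t\mid W)=e^{-cWH(t+1)}$. Since $c\,\mathbb EW=2m$, the density $f$ of $U_o$ given survival, and its periodization $p$, are
$$f(t)=\frac{2m}{\theta}[1-H(t)]\,h(t+1),\qquad p(t)=\sum_{n\in\mathbb Z}f(t+n). \tag{6}$$
The function $p$ is continuous and positive, and $f$ has moments of all orders.

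Two vertices with head starts $t,t'$ will turn out to lie at distance $D(t,t')=n+1$, where $n$ is the least integer such that
$$\kappa^{t+s}+\kappa^{t'+s'}>\ln N\quad\text{for all integers } s+s'=n. \tag{7}$$
This is the form of the criterion found in Ref. [5] for the configuration model. To solve it, define $\chi(t)=\log_\kappa(1-\kappa^t)$ for $1-\alpha\le\kappa^t\le\alpha$, and extend it by $\chi(t+1)=\chi(t)-1$. Then $\chi$ is a continuous decreasing involution with $\beta\le|\chi'|\le\kappa$.

Along a geometric progression of ratio $\kappa$, the expression $y(1-y)$ is largest at the term in $[1-\alpha,\alpha]$. It follows that (7) is equivalent to $t+n>T+\chi(t'-T)$, so
$$D(t,t')=2+\lfloor T+\chi(t'-T)-t\rfloor .$$
Put $\phi(t)=\int D(t,t')f(t')\,dt'$ and $\bar\phi=\int\phi f$. Then $\phi(t+1)=\phi(t)-1$, and $-\phi'$ is the density modulo $1$ of $T+\chi(U_o-T)$ given survival. Explicitly,
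$$q(t):=-\phi'(t)=p\big(T+\chi(t-T)\big)\,|\chi'(t-T)| . \tag{8}$$
This function is bounded away from $0$ and $\infty$. It is continuous except on $T+\log_\kappa\alpha+\mathbb Z$, where it drops by the factor $\beta^2$.

For any vertex $u$ of the tree, define $U(u)$ by Eq. (3) with spheres centered at $u$. Let $U^-(u)$ be its value after $o$ is deleted. Both limits exist, since large spheres around $u$ consist of generations of finitely many subtrees. Let $\mathcal S$ consist of $o$ and the finite branches. We set $X=0$ if the tree is finite, and otherwise
$$X=\frac2\theta\Big\{\sum_{u\notin\mathcal S}\big[\phi(U^-(u))-\phi(U(u))\big]+\sum_{u\in\mathcal S}\big[\bar\phi-\phi(U(u))\big]\Big\}. \tag{9}$$
The first sum describes detours, and the second describes vertices lost from the largest cluster. The first sum has nonnegative terms and is shown below to be finite.

We now turn to the finite network. Fix $K$, and call a vertex *light* if its weight is at most $K$, and *heavy* otherwise. Comparison with integrals gives, for $y\ge1$,
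$$\sum_{w_j\le y}w_j^2\le CNy^{1-\beta},\qquad \sum_{w_j\ge y}w_j\le CNy^{-\beta}. \tag{10}$$
The second sum is at least $Ny^{-\beta}/2$ when $y\le N^\alpha$. Four estimates are needed. The first adapts the truncated path counting of Dereich, Mönch and Mörters [13] so that light vertices incur a cost.

**(A)** *Take disjoint vertex sets of total weights $S,S'$, and let $\xi\ge1$. With probability at least $1-C/\xi$, every self-avoiding path $x_0\cdots x_sx'_{s'}\cdots x'_0$ between them, split at any edge, satisfies*
$$\kappa^{s-J}[\ln(\xi S)+C(1+J)]+\kappa^{s'-J'}[\ln(\xi S')+C(1+J')]>\ln N .$$
*Here $J$ and $J'$ count the light vertices among $x_1,\dots,x_s$ and $x'_1,\dots,x'_{s'}$.*

To prove this, fix the pattern of light and heavy positions. Let $\ell_0=\ln(\xi S)+C_0$. At a heavy position set $\ell_{j+1}=\kappa\ell_j$ and $y_{j+1}=e^{\kappa(\ell_j-C_0)}$. At a light position set $\ell_{j+1}=\ell_j+C_1$ and $y_{j+1}=K$. Call a path admissible if each $x_j$ with $j\ge1$ has weight at most $y_j$.

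Edge probabilities are at most $\lambda_Nw_iw_j/N$. By Eq. (10), the expected sum of the weight of $x_j$ over admissible $j$-step paths is at most
$$\pi_j=S\prod_{l=1}^jCy_l^{1-\beta}\le4^{-j}e^{\ell_j-C_0}/\xi .$$
The last inequality follows by induction once $e^{(\kappa-1)C_0}\ge4C$ and $e^{C_1}\ge\max(1,4CK^{1-\beta})$.

The probability that admissibility first fails at step $j+1$ is at most $C\pi_jy_{j+1}^{-\beta}\le C4^{-j}/\xi$. Summing over the $2^j$ patterns and over $j$ gives $C/\xi$, and the same holds from the other end. Two admissible halves with $\ell_s+\ell'_{s'}\le\ln N$ are present and joined with probability at most $\lambda_N\pi_s\pi'_{s'}/N\le C4^{-s-s'}/\xi^2$, which is also summable over patterns and lengths. Since $\ell_s\le\kappa^{s-J}(\ell_0+C_1J)$, statement (A) follows.

The second estimate is the familiar climb through increasing weights [4].

**(B)** *Let $\eta>0$ and let $M$ be large enough. With probability at least $1-\eta$, a given vertex of weight at least $M$ reaches, for every $s$, a vertex of weight at least $\min\{\exp(\kappa^{s-\eta}\ln M),N^\alpha\}$ in at most $s$ steps of increasing weight. For large $N$ this remains true after deleting a given set of other vertices of bounded total weight.*

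Put $\sigma_0=\ln M$, $\sigma_{j+1}=\kappa(\sigma_j-\sqrt{\sigma_j})$ and $y_j=\min(e^{\sigma_j},N^\alpha)$. The product $\prod_j(1-\sigma_j^{-1/2})$ tends to $1$ as $M\to\infty$, so $\sigma_s\ge\kappa^{s-\eta}\ln M$. At stage $j$, stay put if the current weight is at least $y_{j+1}$, and otherwise move to a neighbor of at least that weight. No pair is examined twice. Stage $j$ fails with probability at most $\exp(-y_jy_{j+1}^{-\beta}/C)\le\exp(-e^{\sqrt{\sigma_j}}/C)$. The sum of these bounds tends to $0$ as $M\to\infty$, which proves (B).

The third estimate controls all light deletions at once. Write $\delta_i(u,v)=d_{G-i}(u,v)-d_G(u,v)$ if $u,v\in\mathcal C_i$, and $\delta_i(u,v)=0$ otherwise.

**(C)** *For every $\eta>0$ and large $N$ there are an event $\Omega$ of probability at least $1-\eta$ and variables $Z(u,v)$ with $N^{-2}\sum_{u\ne v}\mathbb E[Z(u,v)^4;\Omega]\le C$, such that the following holds on $\Omega$. Let $G'$ be $G$, or $G-i$ for any light $i$. The largest cluster of $G'$ contains vertex $1$ and at least $N/C$ vertices, and all its distances are $O(\ln^2N)$. For distinct $u,v$ in it,*
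$$|d_{G'}(u,v)-2T|\le Z(u,v),\qquad \sum_{j\ \mathrm{light}}\delta_j(u,v)\le2Z(u,v)^2 . \tag{11}$$

For the lower bound on distances, let $L(u,v)$ be the least nonnegative number such that every self-avoiding $u$–$v$ path with $J$ light interior vertices has length at least $2T+J/2-L$. Apply (A) to a path of length $n$, dividing its heavy interior vertices as evenly as possible. This gives
$$2\kappa^{(n-J)/2}[\ln(\xi w_uw_v)+C(1+J)]>\ln N .$$
Hence $L\le C\ln(\xi w_uw_v)+C$ with probability at least $1-C/\xi$. For uniform $u,v$, all moments of $L$ are therefore bounded.

For the upper bound, write $G$ as the union of independent graphs $G^1,G^2$, each with parameter $\lambda_N/2$. Let $\mathcal K$ be the set of vertices joined to vertex $1$ in $G^1$ by a path of heavy vertices of length at most $T+1$. Apply (B) to all vertices above a large fixed weight, and then use Markov's inequality. This shows that $|\mathcal K|\ge N/C$ with probability at least $1-\eta/2$.

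Condition on such a $G^1$ and on all edges with both ends outside $\mathcal K$. Mark the outside vertices that have a $G^2$-edge to $\mathcal K$. The marks are independent, each with probability at least some $c_0>0$. For $u\notin\mathcal K$, list the first $r$ vertices found by breadth-first search from $u$ in $G'-\mathcal K$, breaking ties by label. Deleting $i$ changes this list only if $i$ belongs to it. Thus at most $r+1$ lists occur as $G'$ varies.

Let $\rho_u$ be the least $r$ for which each of these lists contains a mark or has fewer than $r$ entries, and put $\rho_u=0$ on $\mathcal K$. Then $\mathbb P(\rho_u>r)\le(r+1)(1-c_0)^r$. In every $G'$, either $u$ is within distance $\rho_u$ of $\mathcal K$, or its cluster misses $\mathcal K$ and has fewer than $\rho_u$ vertices.

Let $\Omega$ be the event that $|\mathcal K|\ge N/C$ and $\max_u\rho_u\le\ln^2N$. On $\Omega$ the largest cluster is the one containing $\mathcal K$, and in it $d_{G'}(u,v)\le2T+2+\rho_u+\rho_v$. Take $Z=L+2+\rho_u+\rho_v$. Then each light $j$ has $\delta_j\le Z$, and a fixed shortest path in $G$ has at most $2Z$ light interior vertices. Only these can have $\delta_j>0$, which proves (C).

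The fourth estimate identifies typical distances. Define $U_r(u)$ in the graph by Eq. (3), using the sphere of radius $r$ around $u$.

**(D)** *Let $u,v$ be independent uniform vertices. The following holds with probability tending to $1$ as first $N\to\infty$ and then $r\to\infty$. Each of them lies in $\mathcal C$ exactly when its $r$-sphere is nonempty. If both do, then $d_G(u,v)=D(U_r(u),U_r(v))$, and some shortest path contains no light vertex farther than $r$ from both ends. The same holds in $G-i$, uniformly in light $i$.*

Reveal the edges touching the set $F$ of vertices at distance less than $r$ from $u$ or $v$. The two neighborhoods converge to disjoint independent trees, and the edges of $G-F$ remain unexamined. An empty sphere means a cluster of bounded size. A nonempty sphere has, with probability near $1$, a large maximal weight $M$ and a total weight $S$ with $\ln S/\ln M$ near $1$. It is then joined to vertex $1$ by (B). With (C), this proves the first assertion, and also that $|\mathcal C|/N\to\theta$.

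Suppose both spheres are nonempty, and write $t=U_r(u)$ and $t'=U_r(v)$. Fix $\eta>0$ and a large $\xi$. For large $r$ we may assume $\ln(\xi S)+C\le\kappa^\eta\ln M$ on both sides. Applying (A) with $K=0$ to the two spheres in $G-F$ gives
$$d_G(u,v)\ge D(t+\eta,t'+\eta).$$
Splits with a negative number of steps cause no difficulty here. The balanced split already forces a length of at least $2T-O(1)$, so they satisfy (7) automatically.

Conversely, take $n+1=D(t-2\eta,t'-2\eta)$ and the split minimizing the corresponding left side of (7). Call its two terms $y\ln N$ and $y'\ln N$. Then $y+y'>1$, and minimality gives $\beta\le y/y'\le\kappa$, so $y,y'>1-\alpha$. By (B), climbs from the two spheres reach, within $s$ steps of $u$ and $s'$ steps of $v$, two weights whose product is at least $N^\omega$, where
$$\omega=\min(\kappa^\eta y,\alpha)+\min(\kappa^\eta y',\alpha)\ge\min\{\kappa^\eta,\ \alpha+\kappa^\eta(1-\alpha),\ 2\alpha\}>1 .$$
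By a union bound, all pairs with so large a product are adjacent with probability tending to $1$. Hence $d_G(u,v)\le D(t-2\eta,t'-2\eta)$.

Since $U_o$ has a density on survival, the two bounds agree with probability tending to $1$ as $\eta\to0$. The constructed walk is then a shortest path, and it is heavy between the spheres. Deleting one light vertex changes none of these steps. This proves (D).

We can now prove (i). Heavy vertices form a fraction at most $K^{-1-\beta}$, so it suffices to treat a uniformly chosen light $i$, on the event $\Omega$. If $i\notin\mathcal C$, then $X_i=0$. Otherwise let $\mathcal S_i=\mathcal C\setminus\mathcal C_i$. Let $\bar d(u)$ and $\bar d_i(u)$ be the mean distances from $u$ in the largest clusters of $G$ and $G-i$. Since $d_G(u,v)-d_0$ sums to zero over distinct pairs in $\mathcal C$,
$$|\mathcal C_i|(|\mathcal C_i|-1)(d_i-d_0)=\sum_{u\ne v}\delta_i(u,v)+2(|\mathcal C|-1)\sum_{u\in\mathcal S_i}[d_0-\bar d(u)]+O(|\mathcal S_i|^2\ln^2N). \tag{12}$$

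Consider first the pairs with both ends farther than $R$ from $i$. If the conclusion of (D) holds for $u,v$ with $r=R$, such a pair has $\delta_i(u,v)=0$. By Eq. (11), their contribution to $X_i$, averaged over light $i$, is at most
$$\frac{C}{N^2}\sum_{u\ne v}Z(u,v)^2\,\mathbf 1\{\text{(D) fails for }u,v\}.$$
By the Cauchy–Schwarz inequality, its expectation on $\Omega$ vanishes as $N\to\infty$ and then $R\to\infty$. Pairs with both ends within distance $R$ of $i$ contribute $O(\ln^2N/N)$ in probability.

It remains to evaluate mean distances from vertices near $i$. Equation (11) lets us truncate $d_G-2T$ at a large constant, with uniformly small mean error. Statement (D) and local convergence then give $d_0-\bar\phi\to0$, and $\bar d(u)-\phi(U_r(u))\to0$ for uniform $u\in\mathcal C$. Both limits hold in probability as $N\to\infty$ and then $r\to\infty$. Call $u$ *exceptional* if the latter error exceeds a fixed tolerance, or if the membership test in (D) fails for it. Exceptional vertices form a vanishing fraction, both in $G$ and in $G-i$.

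Ball sizes are tight, so the $R$-neighborhood of a vanishing fraction of the vertices is again a vanishing fraction. It also carries a vanishing fraction of the weight, because any $k$ weights sum to at most $CN(k/N)^{1-\alpha}$. Thus a typical $i$ has no exceptional vertex of $G$ within distance $R$. The same is true of the exceptional vertices of $G-i$. Indeed, the edges of $i$ are independent of $G-i$ and have probabilities at most $CKw_j/N$.

In particular, $\mathcal S_i$ consists of $i$ and those branches at $i$ that die out within $r$ generations. These lie within distance $R$ of $i$ with probability tending to $1$ as $R\to\infty$. Equation (12) now becomes
$$X_i=\frac2\theta\Big\{\sum_{u\in\mathcal C_i,\ d_G(i,u)\le R}[\bar d_i(u)-\bar d(u)]+\sum_{u\in\mathcal S_i}[d_0-\bar d(u)]\Big\}+o(1).$$
Replace each mean distance by the corresponding $\phi(U_r)$, and $d_0$ by $\bar\phi$. The result is a function of the weighted $(R+r)$-ball around $i$, so its empirical distribution converges by local convergence. Letting $r\to\infty$ and then $R\to\infty$ gives Eq. (9) and proves (i).

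Next we compute the tail of $X$. Let $n(u)$ be the depth of $u$ in the tree. The fastest route from $u$ to large weights either stays in its branch or passes through $o$, so
$$U(u)=\max\{U^-(u),\,U_o-n(u)\}.$$
This also holds in the branch $a$ attaining $U_o=U_a-1$, because every branch satisfies $U^-(u)+n(u)\ge U_a+1$. Define
$$B_a(t)=\#\{u\text{ in branch }a:\ U^-(u)+n(u)<t\}.$$
This count increases with $t$ and vanishes for $t\le U_a+1$. Since $q$ is periodic, an infinite branch contributes exactly $\int_{-\infty}^{U_o}qB_a\,dt$ to the braces in Eq. (9). A vertex $u\in\mathcal S$ contributes $\int_0^{U_o}q\,dt+\bar\phi-\phi(0)-n(u)$.

Applying the same decomposition at $a$, with children $a'$, gives
$$B_a(t)=\mathbf 1\{U_a<t-1\}\Big[1+\sum_{a'}B_{a'}(t-1)\Big].$$
The indicator forbids children with $U_{a'}\ge t$, while the sum involves only children with $U_{a'}<t-2$. Given the weight of $a$, these two groups are independent Poisson processes. The mean $b(t)=\mathbb EB_a(t)$ therefore obeys
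$$b(t)=1-H(t-1)+g'(H(t))\,b(t-1).$$
Multiplication by $h(t)$ makes this recursion telescope, since $g'(H(t))h(t)=h(t-1)$. Here and in the next recursion, we first count only to a finite depth and then use monotone convergence. With Eq. (6) we obtain
$$h(t)\,b(t)=\frac{\theta}{2m}\sum_{j\ge1}f(t-j)=\frac{\theta}{2m}\,p(t)+o(1)\qquad(t\to\infty). \tag{13}$$

The second moment $b_2(t)=\mathbb EB_a(t)^2$ satisfies
$$b_2(t)\le1+2b(t)+|g''(H(t))|\,b(t-1)^2+g'(H(t))\,b_2(t-1).$$
By Eq. (4), $hb_2$ increases from $t-1$ to $t$ by at most
$$h(t)[1+2b(t)]+C\,h(t-1)\,b(t-1)^2/H(t).$$
These increments are summable as $t\to-\infty$. For $t\ge0$ they are at most $CH(t)^{-1-\beta}$, because $hb\le C$ and $b(t-1)\le C/H(t-1)\le CH(t)^{-\beta}$. Since $z'=h/H$ is bounded below for $t\ge-1$, summation gives
$$b_2(t)\le C\,H(t)^{-2-\beta}\qquad(t\ge0). \tag{14}$$

The main part of $X$ is
$$Y=\frac2\theta\sum_a\int_0^{\max(U_o,0)}q(t)B_a(t)\,dt .$$
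On survival, the contributions found above show that $|X-Y|\le C(1+|U_o|)(1+\sum_ae_a)$. Here $e_a$ is the squared size of a finite branch, and $e_a=B_a(0)|U_a|$ for an infinite one.

A branch conditioned to be finite is subcritical with an exponential offspring tail, so its size has all moments. The variables $U_a$ and $U_o$ have all moments on survival, and $b_2(0)<\infty$. The number of branches has all moments of order below $1+\beta$. Hölder's inequality therefore gives, for some $\epsilon>0$,
$$\mathbb E|X-Y|^{1+\epsilon}<\infty . \tag{15}$$
Since $Y\ge0$, this proves the bound on the negative tail.

The law of $U_o$ given $W$ can be represented by
$$cW\,H(U_o+1)=\mathcal E, \tag{16}$$
where $\mathcal E$ is exponential and independent of $W$. The tree is finite when this equation has no solution. Given $W$ and $U_o>0$, the branches other than the best one form a Poisson process restricted to $U_a<U_o+1$. Neither the best branch nor this restriction affects $Y$, since only branches with $U_a<U_o-1$ contribute. Thus $Y$ is a compound Poisson sum with finite conditional mean
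$$\bar Y=\frac{2cW}{\theta}\int_0^{U_o}q(t)\,b(t)\,dt .$$
We set $\bar Y=0$ when $U_o\le0$.

Equations (4) and (16) give $1/H(U_o)\le C(W/\mathcal E)^\beta$. Using Eqs. (13) and (14) and Minkowski's inequality, we bound the conditional mean and the conditional variance $V$ by
$$\bar Y\le CW^{1+\beta}\mathcal E^{-\beta},\qquad V\le CWH(U_o)^{-2-\beta}\le CW^{(1+\beta)^2}\mathcal E^{-\beta(2+\beta)} . \tag{17}$$
For $0<\delta<1$, the Markov and Chebyshev inequalities give
$$\mathbb P(|Y-\bar Y|>x\mid W,\mathcal E)\le\min\Big\{1,\frac{2\bar Y}{x},\frac V{x^2}\Big\}\le\Big(\frac{2\bar Y}{x}\Big)^{1-\delta}\Big(\frac V{x^2}\Big)^{(\delta+\delta^2)/2}.$$
Because $\beta<1$, we have $(1+\beta)^2/2<1+\beta$. For small $\delta$, the resulting power of $W$ is therefore below $1+\beta$, and the power of $1/\mathcal E$ is below $1$. The expectation is finite, and
$$\mathbb P(|Y-\bar Y|>x)=O(x^{-1-\delta^2}). \tag{18}$$
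By Eqs. (15) and (18), the event $|X-\bar Y|>x/\ln x$ has probability $o(1/(x\ln^2x))$. It is thus enough to find the tail of $\bar Y$.

Change variables from $t$ to $z$ in the integral for $\bar Y$. By Eq. (13), the integrand becomes $(\theta/2m)[p+o(1)]\,q\,e^z/z'^2$. The integral is dominated by a range of $z$ of order $1$ below its upper limit, which by Eq. (5) is a vanishing range of $t$. Away from the jumps of $q$, therefore,
$$\bar Y\sim\frac cm\,\frac{W\,p(U_o)\,q(U_o)}{H(U_o)\,z'(U_o)^2}\qquad(U_o\to\infty).$$
Now fix $\mathcal E$ and let $W\to\infty$. Equations (4), (5) and (16) give $H(U_o)\sim\Gamma(1-\beta)(\mathcal E/W)^\beta$ and $\kappa^{U_o}\sim\ln W$. Since $c/m=2\alpha\beta$ and $A=2/(\alpha\beta\ln^2\kappa)$,
$$\bar Y\sim\frac{A\alpha^2\,p(t)\,q(t)}{\Gamma(1-\beta)}\,\frac{W^{1+\beta}\mathcal E^{-\beta}}{\ln^2W},\qquad t=\log_\kappa\ln W . \tag{19}$$
Given $W=w$, the errors $Y-\bar Y$ and $X-Y$ are, in probability, $O(w^{(1+\beta)^2/2})$ and $O(w\ln\ln w)$. Both are negligible, so (iii) follows.

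For fixed $\mathcal E$, $\bar Y$ increases with $W$, and $\mathbb P(W^{1+\beta}>y)=1/y$. Inverting Eq. (19), with $\ln W\sim\alpha\ln x$, gives
$$\mathbb P(\bar Y>x\mid\mathcal E)\sim\frac{\mathcal E^{-\beta}}{\Gamma(1-\beta)}\,\frac{A\,p(\tau)\,q(\tau)}{x\ln^2x}. \tag{20}$$
To average this over $\mathcal E$, discard the event $\mathcal E>\ln^2x$, whose probability is negligible. The same integral estimate gives the uniform bound $\bar Y\le CW(W/\mathcal E)^\beta/\ln^2(2+W/\mathcal E)$. On the remaining event, $\bar Y>x$ forces first $\ln(W/\mathcal E)\ge(\ln x)/C$, and then $W^{1+\beta}\mathcal E^{-\beta}\ge x\ln^2x/C$. The left side of Eq. (20) is thus at most $C\mathcal E^{-\beta}/(x\ln^2x)$.

Dominated convergence and $\mathbb E\,\mathcal E^{-\beta}=\Gamma(1-\beta)$ now yield Eq. (1). Repeating the calculation with $q$ replaced by its infimum and its supremum gives the two-sided bound for all large $x$. This completes the proof of the theorem.

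The calculation shows why the exponent does not depend on $\gamma$. By Eq. (13), a hub of weight $w$ provides the fastest route to the largest hubs for about $w^{\gamma-1}/\ln w$ vertices. Deleting it typically costs each of them a head start of order $1/\ln w$. The power $\gamma-1$ in the resulting change cancels the same power in the frequency $w^{-(\gamma-1)}$ of such hubs, leaving $1/(x\ln^2x)$. The factor $\mathcal E^{-\beta}$ in Eq. (2) is set by the single best branch of the hub, which is why it does not average out.

It is natural to compare Eq. (1) with the simulations of Ref. [2]. The logarithm alone would produce an apparent exponent $2+2/\ln x$, which lies between $2.2$ and $2.3$ for $10^3\le x\le10^4$. This suggests a source for the measured excess over $2$, although an asymptotic theorem cannot predict a fit at $N=10^4$. Equation (1) also contains a feature not reported there. Its amplitude drops by the factor $(\gamma-2)^2$ whenever $\ln x/\ln N$ passes a power of $\gamma-2$. Since these positions depend on $T$ modulo $1$, the restriction to subsequences in the theorem is necessary. Our proof takes $N\to\infty$ before $x\to\infty$. It does not cover $\gamma\ge3$, growing networks, or the value $\zeta\simeq1.7$ reported for the Internet.

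To summarize, we have obtained the limiting distribution of diameter changes under single-vertex removal in the static model with $2<\gamma<3$. Its cumulative tail is of order $1/(x\ln^2x)$, with an explicit periodic amplitude. The diameter change exponent is therefore exactly $\zeta=2$ throughout this range. The limiting change has a finite mean, and all its absolute moments of order above one diverge.

---

[1] G. Parisi, Physica A **263**, 557 (1999).

[2] J.-H. Kim, K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. **91**, 058701 (2003).

[3] F. Chung and L. Lu, Proc. Natl. Acad. Sci. USA **99**, 15879 (2002); R. Cohen and S. Havlin, Phys. Rev. Lett. **90**, 058701 (2003).

[4] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[5] R. van der Hofstad, G. Hooghiemstra, and D. Znamenski, Electron. J. Probab. **12**, 703 (2007).

[6] I. Norros and H. Reittu, arXiv:0801.1079; R. van der Hofstad and J. Komjáthy, J. Stat. Phys. **169**, 223 (2017).

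[7] K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. **87**, 278701 (2001).

[8] M. Barthélemy, Eur. Phys. J. B **38**, 163 (2004).

[9] G. Szabó, M. Alava, and J. Kertész, Phys. Rev. E **66**, 026101 (2002).

[10] D.-S. Lee, K.-I. Goh, B. Kahng, and D. Kim, Nucl. Phys. B **696**, 351 (2004).

[11] B. Bollobás, S. Janson, and O. Riordan, Random Struct. Algorithms **31**, 3 (2007); R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chap. 3.

[12] P. L. Davies, J. Appl. Probab. **15**, 466 (1978).

[13] S. Dereich, C. Mönch, and P. Mörters, Adv. Appl. Probab. **44**, 583 (2012).
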